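\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Neg}{neg}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bN}{\mathbf N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
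\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Large components of the supersingular locus]{The large irreducible
components of the supersingular locus with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the irreducible components of the supersingular locus in the Siegel
modular variety of genus $g$ with Iwahori level structure. For odd $g$ we
describe and count all top-dimensional components. They have dimension
$g(g-1)/2$, and form $2g+4$ families if $g\ge5$. For even $g$ we describe and
count all components of dimension greater than $g(g-1)/2$. The families of
dimension $g^2/2-n$, $n<g/2$, correspond to the partitions of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k=\overline{\F}_p$, $g\ge2$ and $m=[g/2]$. We write
$\mathcal A_I$ for the moduli space over $k$ of $g$-dimensional principally
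polarized abelian varieties with Iwahori level structure at $p$ and symplectic
level $N$ structure, where $N\ge3$ is prime to $p$. Let
$\cS_I\subset\mathcal A_I$ be the supersingular locus.

G\"ortz and Yu \cite[Theorem 1.1]{GY2} proved that for even $g$ one has
$\dim\cS_I=g^2/2$, and that the top-dimensional components are flag varieties
of $\Sp_g\times\Sp_g$. For odd $g$ they obtained
$g(g-1)/2\le\dim\cS_I\le(g^2-1)/2$, the lower bound coming from components
which are flag varieties of $\SL_g$. They expected that in the odd case there
are further top-dimensional components. We determine all of these, and in the
even case we classify the components in each of the $g/2$ highest dimensions.

The space $\cS_I$ is uniformized by a Rapoport-Zink space $X$, on which an
inner form $J$ of $\Sp_{2g}(\Q_p)$ acts. By a \emph{family} we mean a $J$-orbit
of irreducible components of $X$, or the set of components of $\cS_I$ arising
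from it. With
$C=\#\Sp_{2g}(\Z/N\Z)\cdot2^{-g}\prod_{i=1}^g|\zeta(1-2i)|$, put
\[
H_0=C\prod_{i=1}^g(p^i+(-1)^i),\qquad
H_m=C\prod_{i=1}^m(p^{4i-2}-1)\cdot
\begin{cases}1,&g\text{ even},\\ \frac{p^{2g}-1}{p+1},&g\text{ odd}.\end{cases}
\]
Our main result is the following (see Theorems \ref{odd}, \ref{exist} and
\ref{complete}).

\begin{thm}\label{main}
\begin{enumerate}
\item Let $g=2m+1$. Then $\dim\cS_I=g(g-1)/2$. If $g\ge5$, the top-dimensional
irreducible components form exactly $2g+4$ families, and their number is
\[(2g+2)H_0+2H_m.\]
If $g=3$, they form $7$ families, and their number is $5H_0+2H_1$.
\item Let $g=2m$. Every partition $\lambda\subseteq(m-1,m-2,\dots,1)$ gives a
family of $H_m$ irreducible components of $\cS_I$ of dimension
$g^2/2-|\lambda|$. These families are distinct, and they contain all
components of dimension $>g(g-1)/2$.

In particular, for $0\le n<g/2$ the number of irreducible components of
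dimension $g^2/2-n$ is $H_m$ times the number of partitions of $n$.
\end{enumerate}
\end{thm}

In each part, the components found in \cite{GY2} make up a single family. In
part (2), the components of $X$ attached to $\lambda$ are closures of
$\mathbb A^{|\lambda|}$-bundles over closed Deligne-Lusztig varieties of
codimension $2|\lambda|$ in the flag variety of $\Sp_g\times\Sp_g$. The number
of these families is the $m$-th Catalan number, so it grows exponentially with
$g$. In part (1) the geometry is as follows. All such descriptions are meant up
to perfection.

\begin{thm}
For $g=2m+1\ge5$, the top-dimensional components of $X$ are:
\begin{enumerate}
\item four families of $(\mathbb P^1)^n$-bundles, $n=0,1,1,2$, over closed
Deligne-Lusztig varieties of codimension $n$ in the flag variety of $\SL_g$;
\item $2g-2$ families of varieties lying over the variety of maximal isotropic
subspaces of a hermitian space of dimension $g$, with general fiber the product
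of the flag variety of $\Sp_{2m}$ and a Schubert variety of dimension $m^2$ for
$\Sp_{2m+2}$;
\item two families of products of the flag variety of $\Sp_{2m}$ and a Schubert
variety of dimension $m^2+m$ for $\Sp_{2m+2}$.
\end{enumerate}
\end{thm}

We do not classify the components of smaller dimension. The range in Theorem
\ref{main} (2) is sharp, in the sense that components of another kind appear in
dimension $g(g-1)/2$ (Remark \ref{sharp}).

Let us compare this with earlier work. Without level structure at $p$ there is
just one family, by Li and Oort \cite{LO}. For general groups at hyperspecial
level the families were determined by Nie \cite{Nie} and by Zhou and Zhu
\cite{ZZ}. At Iwahori level, the case $g=2$ is due to Yu \cite{Yu}. For $g=3$
the dimension was known (see \cite{GY1}), and Hartwig \cite{Ha} computed the
fibers of the projection from $\mathcal A_I$ to the moduli space of principally
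polarized abelian varieties. Two of our seven families appear in his
description of the fiber over a superspecial point. The dimension formula of He
and Q.~Yu \cite{HY} requires a sufficiently regular cocharacter, so it does not
apply here. See the introduction of \cite{Sh} for a recent comment on the
Iwahori case.

Our method is induction from $g-2$ to $g$, by means of an isotropic
sub-isocrystal of height two. The idea of computing dimensions through
semi-infinite orbits and the Lang map is that of G\"ortz, Haines, Kottwitz and
Reuman \cite{GHKR}. Here it leads to linear conditions and at most one further
equation. We use these to show that every subvariety of large dimension stays
close to a fixed superspecial lattice, and near such a lattice $X$ can be
described explicitly.

Section 2 fixes the notation, and Section 3 contains the induction step.
Section 4 treats odd $g$. For even $g$, we construct the components in Section
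5, and we show in Section 6 that there are no others in the stated range.

\section{Preliminaries about lattice chains and flags}

\subsection{Notation}
Let $\cO=W(k)$, with Frobenius $\sigma$. Let $\bN$ be the supersingular
isocrystal of dimension $2g$, with a non-degenerate alternating form satisfying
$\la Fx,y\ra=\la x,Vy\ra^\sigma$. The dual of a lattice $M$ is written
$M^\vee$, so that $(FM)^\vee=V^{-1}M^\vee$. The operator $\Phi=V^{-1}F$ has
slope zero and commutes with duality. A \emph{Dieudonn\'e lattice} is a lattice
stable under $F$ and $V$. It is \emph{superspecial} if it is also stable under
$\Phi$. There are only finitely many superspecial lattices between two given
lattices. On a quotient of two Dieudonn\'e lattices, $F$ and $V$ are nilpotent.

Let $X=X(\bN)$ be the space of decreasing chains $(M_i)_{i\in\Z}$ of lattices
with
\[
\len M_{i-1}/M_i=1,\qquad M_{i+2g}=pM_i,\qquad M_i^\vee=M_{-i},\qquad
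FM_i\subseteq M_i.
\]
By duality the $M_i$ are Dieudonn\'e lattices. We regard $X$ as a closed
perfect subscheme of the Witt vector affine flag variety (\cite{Zhu},
\cite{BS}), and we pass to the perfection of all varieties. Subvarieties are
locally closed and quasi-compact. For $g=0,1$ the space $X$ has dimension zero.

If $i+j\in2g\Z$ and $0\le j-i\le2g$, then $M_i/M_j$ is a symplectic space over
$k$ on which $F$ and $V$ are adjoint. In particular, $F$ vanishes on it if and
only if $V$ does. We define closed subsets of $X$ by
\[
X^+=\{F=0\text{ on }M_{g-m}/M_{g+m}\},\qquad
X^-=\{F=0\text{ on }M_{-m}/M_m\}.
\]
They are exchanged by the $J$-equivariant homeomorphism
$\theta\colon(M_i)_i\mapsto(F^{-1}M_{i+g})_i$ of $X$. Here $J$ is the group of
isometries of $\bN$ commuting with $F$.

\subsection{Uniformization}\label{unif}
For $c\in\{0,m\}$, let $\cV_c$ be the set of superspecial lattices $\Lambda$
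with $F\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$ and
$\len\Lambda^\vee/\Lambda=2c$. The group $J$ acts transitively on $\cV_c$; see
\cite[Proposition 6.1]{LO}. By \cite[Theorem 6.30]{RZ},
\[
\cS_I\cong G'(\Q)\backslash\bigl(X\times G'(\mathbb A_f^p)/K^p(N)\bigr).
\]
Here $G'$ is the definite inner form of $\Sp_{2g}$ with $G'(\Q_p)=J$ which is
split at all other primes, $K^p(N)$ is the principal congruence subgroup, and
the action is free. Hence a family which is isomorphic to $\cV_c$ as a $J$-set
contributes
\[
\#\,G'(\Q)\backslash\bigl(\cV_c\times G'(\mathbb A_f^p)/K^p(N)\bigr)=H_c
\]
components of $\cS_I$. The last equality is the superspecial mass formula; see
\cite[Section 2.2]{KYY}. From now on we work with $X$.

\subsection{Group-theoretic notation}\label{group}
Given complete flags $D_\bullet$, $E_\bullet$ in two $n$-dimensional spaces
with a perfect pairing, define $v=v(D,E)\in S_n$ by
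\[
\text{rank of the pairing on }D_i\times E_j=\#\{u\le i;\ v(u)\le j\}.
\]
This differs from the usual relative position by the longest element $w_0$. So
the pairs with given $v$ have codimension $\ell(v)$, and their closure consists
of the pairs with invariant $\ge v$ in the Bruhat order.

The same holds for symplectic flags in dimension $2m$. Then $v$ lies in the
Weyl group $W_m\subset S_{2m}$ of permutations commuting with
$u\mapsto u^*=2m+1-u$. Its Bruhat order is induced from $S_{2m}$. The length
$\ell(v)$ is the number of orbits of the involution
$(u,w)\mapsto(w^*,u^*)$ on the set of inversions of $v$. This involution has
$\Neg(v)=\#\{u\le m;\ v(u)>m\}$ fixed points. We have
\begin{equation}\label{length}
2\ell(v)=\#\{\text{inversions}\}+\Neg(v),\qquad
\ell(v)\ge\Neg(v),\qquad \ell(v)\ge v(u)-u.
\end{equation}
We identify $S_m$ with the subgroup where $\Neg(v)=0$.

Finally, the Deligne-Lusztig variety of a Weyl group element $w$ has dimension
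$\ell(w)$, and its closure is the union of the varieties of all $w'\le w$
\cite{DL}. It is irreducible if $w$ lies in no proper standard parabolic
subgroup \cite{BR}.

\section{The passage from $g$ to $g-2$}

\subsection{The reduction map}
Fix a decomposition of isocrystals $\bN=A\oplus\bN'\oplus B$, where $A$ and $B$
are isotropic of dimension two and $\bN'=(A\oplus B)^\perp$. Put $g'=g-2$,
$m'=m-1$ and $X'=X(\bN')$. For a lattice $M$, let
$\gr M\subset A\oplus\bN'\oplus B$ be the graded lattice for the filtration
$A\subseteq A^\perp\subset\bN$. This operation commutes with duality and
preserves Dieudonn\'e lattices. We call $M$ \emph{split} if $M=\gr M$.

Let $M_\bullet\in X$ and $\cM_i=\gr M_i$. We say that the index $i$
\emph{belongs to} $A$, $\bN'$ or $B$, according to the summand in which
$\cM_{i-1}$ and $\cM_i$ differ. This depends only on $i$ modulo $2g$. Two
residue classes belong to $B$, and $i$ belongs to $B$ if and only if
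$\bar\imath=2g+1-i$ belongs to $A$. Deleting repetitions from
$(\bN'\cap\cM_i)_i$ gives a point $M'_\bullet\in X'$, with
$M'_0=\bN'\cap\cM_0$.

Fixing $\beta=(B\cap\cM_i)_i$ defines a locally finite partition of $X$ into
locally closed subsets $X_\beta$, with morphisms
\[
r\colon X_\beta\to X',\qquad M_\bullet\mapsto M'_\bullet .
\]
We now fix $\beta$ and $M'_\bullet$, and hence $\cM_\bullet$, and study the
fiber of $r$.

Let $a<b$ be two successive indices belonging to $B$. The lattice
$B\cap\cM_{a-1}$ has a basis $e,f$ with $Fe=f$ and $Ff=pe$. Its only
Dieudonn\'e sublattice of colength one is $\cO pe+\cO f$. Let $e^*,f^*$ be the
dual basis of $A$, with $\la e,e^*\ra=\la f,f^*\ra=1$. Then $Fe^*=pf^*$ and
$Ff^*=e^*$. Moreover
\begin{equation}\label{pos}
e,\ f,\ e^*,\ f^*\text{ lie in $\cM_i$ exactly for }
i<a,\ i<b,\ i<\bar a,\ i<\bar b,\text{ respectively.}
\end{equation}
Put
\[
P=\bN'\cap\cM_a,\quad R=\bN'\cap\cM_b,\quad
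P_F=P\cap F^{-1}R,\quad P_V=P\cap V^{-1}R.
\]
For a Dieudonn\'e module $G$ killed by $p$, let
$h(G)=\dim G-\rk F-\rk V\ge0$. Let $l=\dim P/R$, and let $\rho_F$, $\rho_V$ be
the ranks of $F$, $V$ on $P/R$. Our basic invariant is
\begin{equation}\label{d}
\begin{split}
d&=g'-h(P/R)=g'-l+\rho_F+\rho_V\\
&=\len(P/P_V)+\len(F^{-1}R/P_F).
\end{split}
\end{equation}
Since $\rho_F,\rho_V\ge\max(0,l-g')$, we have $d\ge|l-g'|$. Also, $d=0$ if and
only if $R=FP=VP$.

\subsection{Coordinates on the fibers}
Let $U$ be the group of isometries of $\bN$ which act trivially on $A$,
$A^\perp/A$ and $\bN/A^\perp$. An element of $U$ is determined by the images of
$e$ and $f$. These can be any two orthogonal vectors congruent to $e$, $f$
modulo $A^\perp$. Its component $\bN'\to A$ is, up to sign, adjoint to its
component $B\to\bN'$. This gives:
\begin{itemize}
\item[$(*)$] Consider a set of split lattices which is closed under duality. If
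$n\in U$ satisfies $n(B\cap M)\subseteq M$ for all $M$ in this set, then $n$
stabilizes all these lattices.
\end{itemize}

By the Iwasawa decomposition, the self-dual chains with graded chain
$\cM_\bullet$ are the chains $u\cM_\bullet$, $u\in U/U_0$, where $U_0$ is the
stabilizer of $\cM_\bullet$. Put $\phi(u)=FuF^{-1}$ and
\[
\tilde F=u^{-1}Fu=nF,\qquad n=u^{-1}\phi(u),\qquad \tilde V=p\tilde F^{-1}.
\]
We describe $n$ by writing
\[
\tilde Fe=f+x+y,\qquad \tilde Ff=pe+Fz+y',
\]
with $x,z\in\bN'$, $y=y_1e^*+y_2f^*$ and $y'=y_3e^*+y_4f^*$. The only relation
among these coordinates is the orthogonality of the two vectors:
\begin{equation}\label{orth}
\la x,Fz\ra=py_1-y_4 .
\end{equation}
Let $\cC$ be the set of $n\in U$ such that $nF$ maps every $\cM_i$ into itself.
Thus $u\cM_\bullet\in X$ if and only if $u^{-1}\phi(u)\in\cC$.

\begin{lm}\label{coord}
The set $\cC$ is given by $x\in P_V$, $z\in P_F$, $y\in\cM_a$ and
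$y'\in\cM_b$.
\end{lm}

\begin{proof}
The restriction of $\tilde F$ to $B$ respects the chain if and only if
$x\in P$, $Fz\in R$, $y\in\cM_a$ and $y'\in\cM_b$. It remains to consider the
component $\bN'\to A$ of $\tilde F$. This is adjoint to the component
$B\to\bN'$ of $\tilde V$, which sends $e$ to $-z$ and $f$ to $-Vx$. So the
remaining conditions are $z\in P$ and $Vx\in R$.
\end{proof}

The next lemma lifts superspecial lattices from $\bN'$ to $\bN$.

\begin{lm}\label{lift}
Let $\epsilon\in\{0,1\}$, and let $\Lambda'\subset\bN'$ be superspecial with
$(\Lambda')^\vee=F^{-\epsilon}\Lambda'$. Put
\[
\Lambda_0=(\cO p^{\epsilon-1}e^*+\cO f^*)\oplus\Lambda'\oplus(\cO pe+\cO f).
\]
If $x+y\in\Lambda_0$ and $Fz+y'\in F\Lambda_0$, then $\Lambda=u\Lambda_0$ is
superspecial, $\Lambda^\vee=F^{-\epsilon}\Lambda$, and $F\Lambda=uF\Lambda_0$.
\end{lm}

\begin{proof}
The lattice $\Lambda_0$ is superspecial, with
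$\Lambda_0^\vee=F^{-\epsilon}\Lambda_0$. We have $n(f)=f+x+y$ and
$n(pe)=pe+Fz+y'$. By $(*)$, $n$ stabilizes all $F^j\Lambda_0$. Hence
$\tilde F^j\Lambda_0=F^j\Lambda_0$, that is, $F^j\Lambda=uF^j\Lambda_0$, for
all $j\in\Z$.
\end{proof}

\subsection{The dimension of the fibers}

\begin{lm}\label{lang}
Let $\cC_1\subseteq\cC$ be constructible, with $U_0\cC_1\phi(U_0)=\cC_1$. Then
$\{uU_0;\ u^{-1}\phi(u)\in\cC_1\}$ has the same dimension as $\cC_1/\phi(U_0)$.
\end{lm}

\begin{proof}
As $\bN$ is isoclinic, $\phi$ has slope zero on $U$. So the bounded set $\cC$
lies in a connected bounded $\phi$-stable subgroup $U_1$, which has a normal
$\phi$-stable subgroup $U_2\subseteq U_0\cap\phi(U_0)$ of finite codimension.
The Lang map $u\mapsto u^{-1}\phi(u)$ is surjective on $U_1$. Our set is
therefore a union of $U^\phi$-translates of its intersection with $U_1/U_0$. On
$U_1/U_2$ the Lang map is finite and surjective, so this intersection has
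dimension $\dim\cC_1/U_2-\dim U_0/U_2$. Finally,
$\dim U_0/U_2=\dim\phi(U_0)/U_2$.
\end{proof}

From now on we normalize $1\le a<b\le2g$, unless we say otherwise.

\begin{defn}
We call $\beta$ \emph{positive} if $a<\bar b\le g$. We put $\kappa=1$ if
$\beta$ is positive and $\la P_V,FP_F\ra\subseteq p\cO$, and $\kappa=0$
otherwise.
\end{defn}

\begin{prop}\label{fiber}
Consider the map $\cC/\phi(U_0)\to P_V/FP\times P_F/R$ given by $(x,z)$. Its
target has dimension $g'+h(P/R)$.
\begin{enumerate}
\item If $\beta$ is not positive, the map is surjective with one-dimensional
fibers.
\item If $\beta$ is positive, its image is defined by
$\la x,Fz\ra\equiv0\bmod p$, and its fibers are affine planes with coordinates
$y_2,y_3\bmod p$.
\end{enumerate}
Consequently $\dim r^{-1}(M'_\bullet)=2g-3-d+\kappa$.
\end{prop}

\begin{proof}
The target has dimension $(g'-\rho_V)+(l-\rho_F)$. Let
$\epsilon_1\le\epsilon_2\le\epsilon_3$ in $\{0,1\}$ be the truth values of
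$a>g$, $a+b>2g$ and $b>g$. Then $\beta$ is positive if and only if
$\epsilon_2<\epsilon_3$, and we have $\la P,R\ra\subseteq p^{\epsilon_2}\cO$.
By \eqref{pos}, the conditions on $y$ and $y'$ read
\[
y_1\in p^{\epsilon_1}\cO,\qquad y_2,y_3\in p^{\epsilon_2}\cO,\qquad
y_4\in p^{\epsilon_3}\cO .
\]
So \eqref{orth} can be solved if and only if
$\la x,Fz\ra\in p^{\epsilon_3}\cO$, which is automatic unless $\beta$ is
positive. When it can be solved, $y_1,y_2,y_3$ are free and determine $y_4$.

The group $\phi(U_0)$ acts by $\tilde F\mapsto\tilde Fu_0$, $u_0\in U_0$. By
$(*)$, the elements of $U_0$ are given by
\[
e\mapsto e+\xi+c_1e^*+c_2f^*,\qquad f\mapsto f+\xi'+c_3e^*+c_4f^*,
\]
where $\xi\in P$, $\xi'\in R$, $c_2-c_3=\la\xi,\xi'\ra$, and $c_i$ obeys the
same valuation bound as $y_i$. All pairs $(\xi,\xi')$ occur, and $(x,z)$ is
replaced by $(x+F\xi,z+\xi')$. The elements with $\xi=\xi'=0$ translate
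$(y_1,y_2,y_3)$ by $(c_2^\sigma,pc_1^\sigma,c_4^\sigma)$. So the non-empty
fibers are
\[
p^{\epsilon_1}\cO/p^{\epsilon_2}\cO\ \times\
p^{\epsilon_2}\cO/p^{1+\epsilon_1}\cO\ \times\
p^{\epsilon_2}\cO/p^{\epsilon_3}\cO,
\]
of dimension $1+\epsilon_3-\epsilon_2$. This proves (1) and (2). In case (2)
the image is everything if $\kappa=1$, and a hypersurface otherwise. Now apply
Lemma \ref{lang}.
\end{proof}

\begin{lm}\label{extremal}
Suppose that $\kappa=1$. Then $d\ge g-2m$. If equality holds, then
$r^{-1}(M'_\bullet)$ lies in $X^+$ or in $X^-$, and it lies in $X^+$ if $g$ is
even.
\end{lm}

\begin{proof}
With $s=a-1\le t=\bar b-2$ we have $P=M'_s$, $R=M'_{2g'-t}$ and $l=2g'-s-t$. By
assumption $P_V\subseteq p(FP_F)^\vee$. Comparing indices relative to $M'_0$
gives $s+\rho_V\ge g'-s-\rho_F$, which means $d\ge t-s$. We also have
$d\ge|l-g'|=|s+t-g'|$. For odd $g$ these two bounds have different parities. So
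$d\ge g-2m$, and equality leaves two possibilities:
\begin{enumerate}
\item[(i)] $t=g'-m'$ and $l\le g'$;
\item[(ii)] $g$ is odd, $s=t=m'$ and $l=g'+1$.
\end{enumerate}
In case (i), $\rho_F+\rho_V\le d\le1$. So $F$ or $V$ vanishes on $P/R$, and
both vanish on the symplectic space $D'=M'_t/R$. Put $D=M_{g-m}/M_{g+m}$. In
case (ii), $\rho_F=\rho_V=1$, so $F^{-1}R\subseteq P$ by \eqref{d}. Thus $V$,
and hence $F$, vanishes on $D'=M'_{-m'}/M'_{m'}\cong R/pP$. Put
$D=M_{-m}/M_m$.

In both cases write $D=M_i/M_j$. The index $i+1$ belongs to $A$, and
$i+2,\dots,j-1$ belong to $\bN'$. The image of $A\cap M_i$ in $D$ is therefore
a line outside $M_{i+1}/M_j$. Together with the line $M_{j-1}/M_j$ it spans a
hyperbolic plane. Both lines are stable under $F$ and $V$, hence killed by
them. The orthogonal complement of the plane is stable as well, and is
isomorphic to $M_{i+1}/M_{j-1}\cong D'$. So $F=0$ on $D$.
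\end{proof}

For an irreducible subvariety $Y\subseteq X$ put $\df Y=gm-\dim Y$. After
replacing $Y$ by a dense open subset, we may assume that $Y\subseteq X_\beta$,
that $Y'=r(Y)$ is a subvariety of $X'$, and that $d$ and $\kappa$ are constant
on $Y'$. We will do so without further mention.

\begin{cor}\label{defect}
We have $\df Y\ge\df Y'+\gamma$, where $\gamma=d+1-\kappa-(g-2m)\ge0$. In
particular $\dim X\le gm$.
\end{cor}

\begin{proof}
Use Proposition \ref{fiber}, Lemma \ref{extremal} and
$gm-g'm'=2g-2-(g-2m)$. The last statement follows by induction.
\end{proof}

\section{Top-dimensional components for odd $g$}

In this section $g=2m+1\ge3$. For $\Lambda\in\cV_0$, the $g$-dimensional space
$\Lambda/F\Lambda$ carries the non-degenerate form $\la x,Fy\ra\bmod p$. In a
suitable basis this is the hermitian form $\sum x_iy_i^p$.

\subsection{The components of $X^+$ and $X^-$}
Let $\cB$ be the space of lattices $M$ with $FM\subseteq pM^\vee\subseteq M$
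and $\len M/pM^\vee=2m$. By duality, they also satisfy $VM\subseteq pM^\vee$.
We have a map $X^+\to\cB$, $M_\bullet\mapsto M_{m+1}$.

For $\Lambda\in\cV_0$ let
$\cB_\Lambda=\{M\in\cB;\ F\Lambda\subseteq M\subseteq\Lambda\}$. This is the
variety of $m$-dimensional isotropic subspaces of $\Lambda/F\Lambda$. It is
projective and irreducible of dimension $m$ (\cite{Vo}, \cite{VW}). These
subspaces span $\Lambda/F\Lambda$, so a general one lies in none of the
finitely many proper $\Phi$-stable subspaces. Thus a general $M\in\cB_\Lambda$
determines $\Lambda=\sum_i\Phi^iM$. The proof of the next lemma adapts an
argument of Vollaard \cite{Vo}.

\begin{lm}\label{cover}
The space $\cB$ is the union of the $\cB_\Lambda$, $\Lambda\in\cV_0$.
\end{lm}

\begin{proof}
Let $M\in\cB$. Both $M$ and $\Phi M$ have colength one in $FM^\vee$. Put
$S_i=M\cap\Phi M\cap\dots\cap\Phi^iM$, and let $S=S_c$ be the first of these
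lattices which is $\Phi$-stable. Let $T=FS^\vee$. Then $T$ is superspecial,
$M\subseteq T$ and $FT^\vee=S$.

We claim that $FT\subseteq S$. For $c=0$ this says $pM^\vee\subseteq M$. Let
$c>0$. Then $M+\Phi M=FM^\vee$, so $T=\sum_{j\in\Z}\Phi^jM$. By induction,
$S_{i-1}/S_i$ has length one for $1\le i\le c$. For $1\le i<c$, the lattices
$S_i$ and $\Phi^{-1}S_i$ are distinct and of colength one in $S_{i-1}$, so
their sum is $S_{i-1}$. Hence $T=\sum_j\Phi^jS_{c-1}$. As $F$ kills the line
$S_{c-1}/S$, the claim follows.

Thus $FT^\vee\subseteq T\subseteq T^\vee$, and $T^\vee/T$ is a symplectic
space on which $\Phi$ defines an $\F_{p^2}$-structure. The inverse image
$\Lambda$ of a rational Lagrangian subspace lies in $\cV_0$, and
$F\Lambda\subseteq S\subseteq M\subseteq T\subseteq\Lambda$.
\end{proof}

\begin{lm}\label{flags}
Let $D$ be a symplectic space of dimension $2m+2$, with orthogonal lines
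$L_1,L_2$. For $1\le i\le g$, let $\cF_i$ be the variety of symplectic flags
with $L_1\subseteq D_i\subseteq L_2^\perp$.
\begin{enumerate}
\item If $L_1\ne L_2$, the $\cF_i$ are distinct Schubert varieties of
dimension $m^2$.
\item If $L_1=L_2$, their union is $\cF_{m+1}$, a Schubert variety of dimension
$m^2+m$.
\end{enumerate}
\end{lm}

\begin{proof}
Exchanging $L_1$ and $L_2$ exchanges $i$ and $2m+2-i$, so let $i\le m+1$. The
flag variety has dimension $(m+1)^2$, and $L_1\subseteq D_i$ defines a Schubert
variety of codimension $2m+2-i$. This gives (2). In (1) we require in addition
that $D_i/L_1$ be orthogonal to a given line of $L_1^\perp/L_1$. This is an
irreducible Schubert condition of codimension $i-1$, so $\dim\cF_i=m^2$.

To see that the $\cF_i$ are distinct, take a flag and an adapted symplectic
basis $d_1,\dots,d_{2m+2}$. All pairs of distinct orthogonal lines are
conjugate. So we may assume that $L_1=kd_i$, and that $L_2=kd_{2m+2-i}$ if
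$i\le m$, $L_2=k(d_m+d_{m+1})$ if $i=m+1$. Then our flag lies in $\cF_j$ only
for $j=i$.
\end{proof}

\begin{prop}\label{Xpm}
The space $X^+\cup X^-$ has pure dimension $gm$. Its irreducible components
form $2g-2$ families isomorphic to $\cV_0$ and two families isomorphic to
$\cV_m$.
\end{prop}

\begin{proof}
A point of $X^+$ over $M\in\cB$ consists of an arbitrary symplectic flag in
$M/pM^\vee$ and an $F$-stable symplectic flag in $D=M^\vee/M$. The first flag
contributes $m^2$ to the dimension. The images of $F$ and $V$ on $D$ are the
lines $L_1=FM^\vee/M$ and $L_2=VM^\vee/M$. They coincide if and only if $M$ is
superspecial. They are orthogonal, because $\ker F=L_2^\perp$ and $F$ is
nilpotent. A subspace of $D$ is $F$-stable if and only if it contains $L_1$ or
lies in $L_2^\perp$. Looking at the first member of a flag which contains
$L_1$, we see that the stable flags form $\bigcup_i\cF_i$.

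By Lemmas \ref{cover} and \ref{flags}, $X^+$ is thus the union of the following
irreducible closed subsets, all of dimension $2m^2+m=gm$.
\begin{itemize}
\item For $\Lambda\in\cV_0$ and $1\le i\le g$, the closure $Y_{\Lambda,i}$ of
the locus where $M\in\cB_\Lambda$ is not superspecial and $D_\bullet\in\cF_i$.
\item The fibers over the superspecial points of $\cB$, which are the lattices
$M=F\Lambda^\vee$ with $\Lambda\in\cV_m$.
\end{itemize}
They are pairwise distinct, since a general point of $\cB_\Lambda$ determines
$\Lambda$. So $X^+$ contains $g+1$ families, and so does $X^-=\theta(X^+)$.

A point of $X^+$ lies in $X^-$ if and only if $F(D_1^\perp)\subseteq D_1$. This
means $D_1\in\{L_1,L_2\}$, that is, $D_\bullet\in\cF_1\cup\cF_g$. So the common
components of $X^+$ and $X^-$ are exactly the $Y_{\Lambda,1}$ and the
$Y_{\Lambda,g}$.
\end{proof}

\subsection{Four more families}
For $\Lambda\in\cV_0$ let
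\[
T_\Lambda=\{M_\bullet\in X;\ \Lambda\supseteq M_1,\ M_{g-1}\supseteq F\Lambda\}.
\]
This is a closed subset of $X$, and $\theta(T_\Lambda)=T_\Lambda$.

\begin{prop}\label{T}
The number of irreducible components of $T_\Lambda$ which are not contained in
$X^+\cup X^-$ is four if $g\ge5$, and one if $g=3$. Each of them has dimension
$gm$ and determines $\Lambda$.
\end{prop}

\begin{proof}
A point of $T_\Lambda$ consists of an arbitrary flag $E_i=M_{g-i}/F\Lambda$,
$1\le i\le g-1$, in $\Lambda/F\Lambda$, together with $F$-stable lines in the
planes $M_{g-1}/M_{g+1}$ and $M_{-1}/M_1$. If $F$ vanishes on one of these
planes, all its lines are stable. Otherwise there is only one stable line,
given by $M_g=F\Lambda$ and $M_0=\Lambda$, respectively.

Let $v=v(E,E)\in S_g$, taken with respect to the hermitian form. Note that
$v\ge s_i$ if and only if $E_i$ is degenerate. Now $F$ vanishes on the first
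plane if and only if $E_1$ is isotropic, that is, $v\ge s_1$. It vanishes on
the second if and only if $FM_1^\vee\subseteq M_1$. Since
$FM_1^\vee=p(FM_1)^\vee$ corresponds to the left orthogonal of $E_{g-1}$, this
means $v\ge s_{g-1}$.

For $\Sigma\subseteq\{1,g-1\}$ let $T_{\Lambda,\Sigma}$ be the locus where
$v\ge s_i$ for $i\in\Sigma$, where $M_g=F\Lambda$ if $1\notin\Sigma$, and where
$M_0=\Lambda$ if $g-1\notin\Sigma$. These four closed sets cover $T_\Lambda$.
If $g=3$, the two planes are the ones which define $X^+$ and $X^-$. So in that
case only the flag variety $T_{\Lambda,\emptyset}$ is not contained in
$X^+\cup X^-$.

Let $g\ge5$. Then $s_1$ and $s_{g-1}$ commute, and $T_{\Lambda,\Sigma}$ is a
$(\mathbb P^1)^{\#\Sigma}$-bundle over $\{v\ge\prod_{i\in\Sigma}s_i\}$. The
base is the closure of a unitary Deligne-Lusztig variety, for an element of
length $\binom g2-\#\Sigma>\binom{g-1}2$. Such an element lies in no proper
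standard parabolic subgroup. Hence $T_{\Lambda,\Sigma}$ is irreducible of
dimension $\binom g2=gm$, and the four sets are clearly distinct. At a general
point $E_m$ is non-degenerate, as $m\notin\Sigma$, whereas on $X^+$ it is
isotropic. So none of the four sets lies in $X^+$. Since $\theta$ permutes
them, none lies in $X^-$.

Finally, in all these cases the flag $E_\bullet$ varies in dimension
$>\binom{g-1}2$. So $E_{g-1}$ is not constant, hence in general not
$\Phi$-stable, and then $\Lambda=M_1+\Phi M_1$.
\end{proof}

\subsection{The list is complete}

\begin{thm}\label{odd}
Every irreducible component of $X$ of dimension $gm$ lies in $X^+$, in $X^-$,
or in some $T_\Lambda$.
\end{thm}

\begin{proof}
Let $Y$ be a suitable dense open subset of the component. By Corollary
\ref{defect}, $\df Y'=0$ and $d=\kappa$. If $\kappa=1$, we are done by Lemma
\ref{extremal}. So let $d=0$, and write $P=M'_s$. Then $P$ is superspecial,
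hence constant on $Y'$, and $M'_{s+jg'}=F^jP$ for all $j$. So $M'_i$ is
constant on $Y'$ whenever $i\equiv\pm s\bmod g'$. Let $c\in[0,m']$ be such an
index. The other lattices are given by two symplectic flags in dimension $2c$
and a flag in dimension $g'-2c$. Therefore
\[
\binom{g'}2=\dim Y'\le2c^2+\binom{g'-2c}2=\binom{g'}2-c(2g'-4c-1).
\]
This forces $c=0$. Thus $\Lambda'=M'_0$ is superspecial and self-dual.

For each $j$ there is now exactly one index $i$ belonging to $B$, and exactly
one belonging to $A$, with $\bN'\cap\cM_i=F^j\Lambda'$. These two indices are
adjacent, and by duality their sum is $2gj+1$. Dropping our normalization, we
may therefore take $a\in\{0,1\}$ and $b\in\{g,g+1\}$. Then $P=\Lambda'$ and
$R=F\Lambda'$.

Let $\Lambda_0$ be as in Lemma \ref{lift}, with $\epsilon=0$. By \eqref{pos},
$\Lambda_0\supseteq\cM_1$ and $\cM_{g-1}\supseteq F\Lambda_0$. By Lemma
\ref{coord} we have $x,z\in\Lambda'$ and
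\[
y\in A\cap\cM_{-1}=A\cap\Lambda_0,\qquad
y'\in A\cap\cM_{g-1}=A\cap F\Lambda_0 .
\]
So Lemma \ref{lift} applies, and every point of $Y$ lies in some $T_\Lambda$.
Only finitely many $\Lambda$ can occur, and $Y$ is irreducible, so one
$\Lambda$ suffices.
\end{proof}

Together with Corollary \ref{defect}, Propositions \ref{Xpm} and \ref{T}, and
Subsection \ref{unif}, this proves all statements of the introduction about odd
$g$.

\section{The components attached to partitions}

In the rest of the paper $g=2m$. Then $\cV_m$ is the set of superspecial
lattices with $F\Lambda^\vee=\Lambda$. We identify a partition with its diagram
$\{(i,j);\ 1\le j\le\lambda_i\}$, and put $\delta=(m-1,\dots,1)$. Every
partition with $|\lambda|<m$ is contained in $\delta$.

\subsection{A lemma on the Weyl group}
Let $\lambda\subseteq[1,m]^2$ be a partition. We say that $v\in W_m$
\emph{avoids} $\lambda$ if no pair $(u,v(u))$ lies in $\lambda$. If some
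$v\in S_m$ avoids $\lambda$, then $i+j\le m$ for all $(i,j)\in\lambda$, that
is, $\lambda\subseteq\delta$.

\begin{lm}\label{weyl}
\begin{enumerate}
\item If $\lambda\subseteq\delta$, there is $v_\lambda\in S_m$ of length
$|\lambda|$ such that $v\in W_m$ avoids $\lambda$ if and only if
$v\ge v_\lambda$.
\item For any $\lambda$, if $v$ avoids $\lambda$, then
$2\ell(v)-|\lambda|\ge\min(|\lambda|,m)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $v_1\in S_{2m}$ be the dominant permutation with code $\lambda$. It has
length $|\lambda|$ and fixes all $u>m$. A permutation avoids $\lambda$ if and
only if it is $\ge v_1$; see \cite[Section 3]{Fu}. Let $v_2$ be the conjugate
of $v_1$ by $u\mapsto u^*$, and $v_\lambda=v_1v_2$. For $v\in W_m$ the
conditions $v\ge v_1$ and $v\ge v_2$ are equivalent. Together they say
$v\ge v_\lambda$, since the rank function of $v_\lambda$ is the minimum of
those of $v_1$ and $v_2$.

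(2) Each cell $(i,j)\in\lambda$ gives an inversion $(i,v^{-1}(j))$ of $v$. Call
these $|\lambda|$ inversions special. A special inversion $(u,w)$ has $u\le m$
and $v(w)\le m$. If the involution of Subsection \ref{group} takes no special
inversion to a special one, then $\ell(v)\ge|\lambda|$, and we are done.

Otherwise there is a cell $(i,j)\in\lambda$ with $v(i)>m$ and $v^{-1}(j)>m$.
Let $u$ be one of the $m-\Neg(v)$ indices with $u\le m$ and $v(u)\le m$. As $v$
avoids $\lambda$, we have $u>i$ or $v(u)>j$. So $(i,u)$ or $(u,v^{-1}(j))$ is
an inversion. Its image under the involution is not special. This image
determines $u$, because $u^*$ is its only entry $w$ with $w>m$ and $v(w)>m$.
Thus $v$ has at least $|\lambda|+m-\Neg(v)$ inversions, and \eqref{length}
gives $2\ell(v)\ge|\lambda|+m$.
\end{proof}

\subsection{The varieties $Y_{\Lambda,\lambda}$}
For $\Lambda\in\cV_m$ consider the closed subset
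\[
Z_\Lambda=\{M_\bullet\in X;\ M_0\supseteq\Lambda\supseteq M_g\}.
\]
The spaces $W_+=\Lambda^\vee/\Lambda$ and $W_-=\Lambda/F\Lambda$ are symplectic
of dimension $2m$, and both $F$ and $V$ induce semilinear symplectic bijections
$W_+\to W_-$. For $M_\bullet\in Z_\Lambda$ the subspaces $M_0/\Lambda$ and
$M_g/F\Lambda$ are Lagrangian. We get symplectic flags $D_\bullet$ in $W_+$ and
$E_\bullet$ in $W_-$ by setting
\[
(M_c+\Lambda)/\Lambda=D_{i(c)},\qquad
(M_c\cap\Lambda)/F\Lambda=E_{j(c)}^\perp,\qquad 0\le c\le g.
\]
Here $(i(c),j(c))$ is a lattice path from $(m,0)$ to $(0,m)$. The \emph{type}
of $M_\bullet$ is the partition $\lambda=\bigcup_c[1,i(c)]\times[1,j(c)]$. It
records the Schubert position of $\Lambda/M_g$ relative to the flag in
$M_0/M_g$, and can only shrink under specialization. Put $v_F=v(FD,E)$ and
$v_V=v(VD,E)$.

\begin{prop}\label{Z}
\begin{enumerate}
\item For $\lambda\subseteq\delta$, the locus of type $\lambda$ in $Z_\Lambda$
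is irreducible of dimension $2m^2-|\lambda|$. We denote its closure by
$Y_{\Lambda,\lambda}$.
\item Let $Y\subseteq Z_\Lambda$ be irreducible with $\df Y<m$. Then
$Y\subseteq Y_{\Lambda,\lambda}$ for some $\lambda\subseteq\delta$, and at a
general point of $Y$ we have $\ell(v_F),\ell(v_V)\le\df Y$.
\end{enumerate}
\end{prop}

\begin{proof}
The self-dual chains with $M_0\supseteq\Lambda\supseteq M_g$ and with given
$\lambda$, $D$, $E$ form an affine space of dimension $|\lambda|$. We have
$FM_0\subseteq\Lambda$ and $F\Lambda\subseteq M_g$. So $M_c$ is $F$-stable if
and only if $FD_{i(c)}\subseteq E_{j(c)}^\perp$, and likewise for $V$. The
locus of type $\lambda$ is therefore an $\mathbb A^{|\lambda|}$-bundle over
the set of pairs $(D,E)$ for which $v_F$ and $v_V$ avoid $\lambda$.

The pairs with given $(v_F,v_V)$ form a Deligne-Lusztig variety for the
Frobenius $(D,E)\mapsto(V^{-1}E,FD)$, of dimension $2m^2-\ell(v_F)-\ell(v_V)$.
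For $\lambda\subseteq\delta$, Lemma \ref{weyl} (1) shows that the base of our
bundle is the closure of the variety with $v_F=v_V=v_\lambda$. It is
irreducible, because $w_0v_\lambda$ maps $[1,m]$ to $[m+1,2m]$ and so lies in
no proper standard parabolic subgroup. This proves (1).

In (2), the invariants of a general point of $Y$ satisfy
\[
m>\df Y\ge\ell(v_F)+\ell(v_V)-|\lambda|\ge\min(|\lambda|,m),
\]
by Lemma \ref{weyl} (2). So $|\lambda|<m$ and $\lambda\subseteq\delta$. Now
both lengths are at least $|\lambda|$, so both are at most $\df Y$.
\end{proof}

\subsection{The $Y_{\Lambda,\lambda}$ are irreducible components}
Let $q(M_\bullet)=(M_0,M_g)$. We need the following auxiliary estimate.

\begin{lm}\label{siegel}
Let $S\subseteq q(X)$ be an irreducible subvariety on which $h=h(M_0/M_g)$ is
constant. Then $\dim S\le m^2+m-h^2/4$.
\end{lm}

\begin{proof}
We use induction, starting from $m=0$. After shrinking $S$, the lattices
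$B\cap\gr M_0$ and $B\cap\gr M_g$ are constant, and $S$ maps onto a subvariety
$S'\subseteq q(X')$ on which $h'=h(G')$ is constant, where $G'=M'_0/M'_{g'}$.
It suffices to show that the fibers of $S\to S'$ have dimension at most
\begin{equation}\label{goal}
g+\bigl((h')^2-h^2\bigr)/4 .
\end{equation}

Lift a point of $S'$ to $M'_\bullet\in X'$. For $(M_0,M_g)$ in the fiber, the
filtration $A\subseteq A^\perp\subset\bN$ induces a filtration of $G=M_0/M_g$
with middle quotient $G'$. It has a unique refinement to a complete flag of
Dieudonn\'e submodules which induces $M'_\bullet$ on $G'$. So our fiber lies in
$q(r^{-1}(M'_\bullet))$ for a single $\beta$, and $(a,b)$ is one of $(1,2)$,
$(g+1,g+2)$, $(1,g+1)$.

In the first two cases $P=R$ and $\kappa=0$, so $r^{-1}(M'_\bullet)$ has
dimension $g-1$. Moreover $h\le h'$, since $h$ is subadditive in extensions and
vanishes on the two-dimensional quotient of the filtration. So \eqref{goal}
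holds.

In the third case $\beta$ is positive, $P=M'_0$ and $R=M'_{g'}$. Identify $G$
with $\cM_0/\cM_g=kf^*\oplus G'\oplus ke$. Both operators kill $f^*$, and for
$w\in G'$ we have
\begin{align*}
\tilde Fe&=x+y_2f^*,&\tilde Fw&=Fw-\la x,Fw\ra f^*,\\
\tilde Ve&=-z-y_3^{1/p}f^*,&\tilde Vw&=Vw+\la z,Vw\ra f^*.
\end{align*}
Let $\Delta_F=\rk(\tilde F|G)-\rk(F|G')$, and define $\Delta_V$ likewise. Then
$h=h'+2-\Delta_F-\Delta_V$. We have $p(FP_F)^\vee=p(FP\cap R)^\vee=FP+R$. So
the function $\la x,F\,\cdot\,\ra$ vanishes on $\ker(F|G')$ if and only if the
class of $x$ lies in $\im(F|G')$. This is a linear condition of codimension
$h'$ on $x\in P_V/FP$. If it fails, then $\Delta_F=2$. If it holds, then
$\Delta_F=0$ for one value of $y_2$ modulo $p$, and $\Delta_F=1$ for all
others. The same is true for $V$, $z$ and $y_3$.

We now apply Lemma \ref{lang} and Proposition \ref{fiber} (2) to the part of
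$r^{-1}(M'_\bullet)$ with given $\Delta_F$ and $\Delta_V$. The parameters
$(x,z,y_2,y_3)$ range over a space of dimension $g+h'$.
\begin{itemize}
\item If $\Delta_F=\Delta_V=2$, the equation $\la x,Fz\ra\equiv0$ is not
trivial. The dimension is at most $g+h'-1$, and $h=h'-2$.
\item If exactly one of them is $2$, the dimension is at most $g$, and
$h\le h'$.
\item Otherwise $h=h'+j$ with $0\le j\le2$, and the dimension is at most
$g-h'-j$.
\end{itemize}
Each of these bounds is at most \eqref{goal}.
\end{proof}

\begin{thm}\label{exist}
The varieties $Y_{\Lambda,\lambda}$, for $\Lambda\in\cV_m$ and
$\lambda\subseteq\delta$, are pairwise distinct irreducible components of $X$.
\end{thm}

\begin{proof}
The pairs $(M_0,M_g)$ with $M_0\supseteq\Lambda\supseteq M_g$ form the product
$\mathcal L$ of the Lagrangian Grassmannians of $W_+$ and $W_-$. It has
dimension $m^2+m$. We claim that $q(Y_{\Lambda,\lambda})=\mathcal L$.

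Take a general pair $(D_m,E_m)$, so that $FD_m$ and $VD_m$ are transversal to
$E_m$. The two bijections $F,V\colon D_m\to W_-/E_m$ differ by a
$\sigma^2$-linear automorphism of $D_m$. By Lang's theorem it stabilizes a
complete flag $D_\bullet$ of $D_m$. Let $E_j\subseteq E_m$ be the annihilator
of $FD_{m-j}$, which is also that of $VD_{m-j}$. Then $v_F$ and $v_V$ avoid
$\delta$, and hence $\lambda$. As $q$ is proper, the claim follows.

Let $Y\supseteq Y_{\Lambda,\lambda}$ be an irreducible component of $X$. By
Lemma \ref{siegel}, $q(Y)=\mathcal L$, so $Y\subseteq Z_\Lambda$. At a general
point of $Y$, the space $FD_m$ is transversal to $E_m$, that is, $v_F\in S_m$.
The type $\mu$ of this point therefore satisfies
$\lambda\subseteq\mu\subseteq\delta$. By Proposition \ref{Z} (1),
$\dim Y\le2m^2-|\mu|\le\dim Y_{\Lambda,\lambda}$, so $Y=Y_{\Lambda,\lambda}$.
Finally, a general point determines $\Lambda=FM_0+M_g$, and then $\lambda$.
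\end{proof}

\section{There are no other large components for even $g$}

\begin{thm}\label{complete}
Let $g=2m$. Every irreducible subvariety $Y\subseteq X$ of dimension
$>g(g-1)/2$ lies in $Y_{\Lambda,\lambda}$ for some $\Lambda\in\cV_m$ and
$\lambda\subseteq\delta$.
\end{thm}

\begin{proof}
The assumption says that $\df Y<m$. Only finitely many $Z_\Lambda$ meet $Y$. So
by Proposition \ref{Z} (2) it is enough to show that a general point of $Y$
lies in some $Z_\Lambda$. We use induction on $m$. By Corollary \ref{defect},
\begin{equation}\label{ind}
m>\df Y\ge\df Y'+d+1-\kappa .
\end{equation}
If $d=0$ and $\kappa=1$, then $Y\subseteq X^+$ by Lemma \ref{extremal}. This
means $FM_m=pM_m^\vee$, and dually $VM_m=pM_m^\vee$. So we can take
$\Lambda=M_m$.

In all other cases $0\le\df Y'<m'$. By induction $Y'\subseteq Z_{\Lambda'}$ for
some $\Lambda'$. Let $W_\pm$, $D$, $E$, $v_F$, $v_V$ refer to $\Lambda'$ and a
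general point of $Y'$. By Proposition \ref{Z} (2),
$\ell(v_F),\ell(v_V)\le\df Y'$.

\emph{First step: $a\le g<b$.} Suppose not. Then $\kappa=0$, and $P/R$ is a
subquotient of $G'=M'_0/M'_{g'}$ or of its dual $M'_{g'}/pM'_0$. In passing to
this subquotient, the ranks of $F$ and $V$ drop by at most $g'-l$ each. So
$h(P/R)\le h(G')+g'-l$. Adding the trivial bound $h(P/R)\le l$ gives
\[
h(P/R)\le m'+h(G')/2 .
\]
The rank of $F$ on $G'$ is the rank of the pairing on $FD_{m'}\times E_{m'}$,
which is $m'-\Neg(v_F)$. The same holds for $V$. By \eqref{length},
$h(G')=\Neg(v_F)+\Neg(v_V)\le2\df Y'$. Hence $d\ge m'-\df Y'$, contradicting
\eqref{ind}.

\emph{Second step: $P_F$ and $P_V$ lie in $\Lambda'$.} By the first step,
$P=M'_s$ and $R=p(M'_t)^\vee$ with $0\le s,t\le g'$. So the image of $P$ in
$W_+$ is some $D_i$, and by duality the image of $R$ in $W_-$ is some $E_j$,
where $i,j\le m'$. Put
\[
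\nu=\max\bigl(\dim(FD_i\cap E_j),\ \dim(VD_i\cap E_j)\bigr).
\]
The images of $P_F$ and $P_V$ in $W_+$ have dimension at most $\nu$, so we must
show that $\nu=0$. The images of $P$ and $F^{-1}R$ in $W_+$ have dimensions $i$
and $j$. So \eqref{d} gives $d\ge i+j-2\nu$.

Suppose that $\nu>0$, and let $v\in\{v_F,v_V\}$ correspond to the maximum.
There are exactly $\nu$ indices $u\le i$ with $v(u)>2m'-j$. The smallest of
them is at most $i-\nu+1$. By \eqref{length},
\[
\nu\le\ell(v)\le\df Y'<m'\qquad\text{and}\qquad\ell(v)\ge2m'-i-j+\nu .
\]
Therefore $\df Y'+d\ge2m'-\nu\ge m$, again contradicting \eqref{ind}.

\emph{Third step.} Let $\Lambda_0$ be as in Lemma \ref{lift}, with
$\epsilon=1$. By \eqref{pos} and the first step,
$\cM_0\supseteq\Lambda_0\supseteq\cM_g$. By Lemma \ref{coord} and the second
step, $x,z\in\Lambda'$ and
\[
y\in A\cap\cM_0=A\cap\Lambda_0,\qquad y'\in A\cap\cM_g=A\cap F\Lambda_0 .
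\]
Hence $\Lambda=u\Lambda_0$ lies in $\cV_m$, and $u\cM_\bullet\in Z_\Lambda$.
\end{proof}

Theorem \ref{main} (2) follows from Theorems \ref{exist} and \ref{complete} and
Subsection \ref{unif}.

\begin{remark}\label{sharp}
The bound in Theorem \ref{complete} cannot be lowered. For $\Lambda_1\in\cV_0$,
the chains with $M_0=\Lambda_1$ and $M_g=F\Lambda_1$ form a flag variety of
dimension $g(g-1)/2$. It meets $Z_\Lambda$ for only finitely many $\Lambda$.
With respect to each of these, the type of a general flag is the full square
$[1,m]^2\not\subseteq\delta$. So this flag variety lies in no
$Y_{\Lambda,\lambda}$. By Theorem \ref{complete} it is therefore a further
irreducible component of $X$.
\end{remark}

\begin{thebibliography}{GHKR}

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector
affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[BR]{BR} C.~Bonnaf\'e, R.~Rouquier, \emph{On the irreducibility of
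Deligne-Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006).

\bibitem[DL]{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci,
and determinantal formulas}, Duke Math. J. \textbf{65} (1992).

\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz, D.~Reuman,
\emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{39} (2006).

\bibitem[GY1]{GY1} U.~G\"ortz, C.-F.~Yu, \emph{Supersingular Kottwitz-Rapoport
strata and Deligne-Lusztig varieties}, J. Inst. Math. Jussieu \textbf{9}
(2010), arXiv:0802.3260.

\bibitem[GY2]{GY2} U.~G\"ortz, C.-F.~Yu, \emph{The supersingular locus in
Siegel modular varieties with Iwahori level structure}, Math. Ann.
\textbf{353} (2012), arXiv:0807.1229.

\bibitem[Ha]{Ha} P.~Hartwig, \emph{On the reduction of the Siegel moduli space
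of abelian varieties of dimension 3 with Iwahori level structure},
arXiv:0911.5661.

\bibitem[HY]{HY} X.~He, Q.~Yu, \emph{Dimension formula for the affine
Deligne-Lusztig variety $X(\mu,b)$}, Math. Ann. \textbf{379} (2021).

\bibitem[KYY]{KYY} V.~Karemaker, F.~Yobuko, C.-F.~Yu, \emph{Mass formula and
Oort's conjecture for supersingular abelian threefolds}, Adv. Math.
\textbf{386} (2021), arXiv:2002.10960.

\bibitem[LO]{LO} K.-Z.~Li, F.~Oort, \emph{Moduli of supersingular abelian
varieties}, Lecture Notes in Math. \textbf{1680}, Springer, 1998.

\bibitem[Ni]{Nie} S.~Nie, \emph{Irreducible components of affine
Deligne-Lusztig varieties}, Camb. J. Math. \textbf{10} (2022).

\bibitem[RZ]{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible
groups}, Ann. of Math. Studies \textbf{141}, Princeton Univ. Press, 1996.

\bibitem[Sh]{Sh} R.~Shimada, \emph{On $\mathbb J$-strata with parahoric
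stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.

\bibitem[Vo]{Vo} I.~Vollaard, \emph{The supersingular locus of the Shimura
variety for $GU(1,s)$}, Canad. J. Math. \textbf{62} (2010).

\bibitem[VW]{VW} I.~Vollaard, T.~Wedhorn, \emph{The supersingular locus of the
Shimura variety of $GU(1,n-1)$ II}, Invent. Math. \textbf{184} (2011),
arXiv:0804.1522.

\bibitem[Yu]{Yu} C.-F.~Yu, \emph{Irreducibility and $p$-adic monodromies on the
Siegel moduli spaces}, Adv. Math. \textbf{218} (2008), arXiv:math/0612839.

\bibitem[ZZ]{ZZ} R.~Zhou, Y.~Zhu, \emph{Twisted orbital integrals and
irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math.
\textbf{8} (2020).

\bibitem[Zh]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake
in mixed characteristic}, Ann. of Math. \textbf{185} (2017).

\end{thebibliography}

\end{document}
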